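\documentclass[10pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{convention}[lemma]{Convention}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cc}{\mathbf{C}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\bo}{\mathrm{bo}}
\newcommand{\ku}{\mathrm{ku}}
\newcommand{\KU}{\mathrm{KU}}
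\newcommand{\MU}{\mathrm{MU}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\BUs}{\mathrm{BU}\langle 6\rangle}
\newcommand{\BSpin}{\mathrm{BSpin}}
\newcommand{\MSpin}{\mathrm{MSpin}}
\newcommand{\BString}{\mathrm{BString}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{The Ando-Hopkins-Rezk orientation splits on complex bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, at the prime $2$, the complex bordism of $\tmf$ is a comodule
summand of the complex bordism of $\MString$. Thus the conjectured
Anderson-Brown-Peterson splitting of $\tmf$ off string bordism holds on the
Adams-Novikov $E_2$-page. The section is explicit: it sends a modular form to
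the unique rational string bordism class with that Witten genus whose normal
Pontryagin numbers involving $p_4,p_5,\dots$ all vanish. We also prove that no
section is multiplicative, which rules out a proposed construction of a
spectrum-level splitting.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma:\MString\to\tmf$ be the Ando-Hopkins-Rezk orientation \cite{ahr}.
Our main result is the following.

\begin{theorem}\label{split}
After localizing at $2$, the map $\sigma_\ast:\MU_\ast\MString\to\MU_\ast\tmf$
is a split surjection of $\MU_\ast\MU$-comodules. In particular, the
Adams-Novikov $E_2$-page of $\tmf$ is a direct summand of that of $\MString$.
\end{theorem}

An old conjecture asserts that $\sigma$ has a $2$-local section as a map of
spectra; see \cite[Section 1]{dev-thom}. Theorem \ref{split} is the algebraic
form of this conjecture. We do not prove the conjecture itself: we do not know
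whether our section is induced by a map of spectra.

Bahri and Mahowald \cite{bahri-mahowald} found the splitting in mod $2$
cohomology, and Pengelley \cite{pengelley} refined it. Devalapurkar
\cite{dev-surj} proved that $\sigma$ is surjective on homotopy groups, as
announced by Hopkins and Mahowald \cite[Theorem 6.25]{hopkins-icm}. The problem
has also been studied one height at a time: by Davis \cite{davis} and Laures
\cite{laures} at height $1$, and by Laures and Schuster \cite{laures-schuster}
and Tokic \cite{tokic}, who split $K(2)$-local $\MString$ after smashing it with
an auxiliary ring spectrum. Theorem \ref{split} involves no chromatic
localization and no auxiliary ring, and it includes the torsion in complex
bordism.

The model for our argument is the splitting of $\bo$ off $\MSpin$ by Anderson,
Brown, and Peterson \cite{abp}. There, the complement of $\bo$ is detected
rationally by the $\mathrm{KO}$-Pontryagin classes other than the first. We find
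that for $\tmf$ one should leave out the first three. Let
$D\subseteq\pi_\ast\MString\otimes\QQ$ consist of the classes whose normal
Pontryagin numbers vanish whenever they involve some $p_n$ with $n\geq 4$. What
we actually prove is a more precise statement.

\begin{theorem}\label{main}
The Witten genus restricts to an isomorphism $D\to\pi_\ast\tmf\otimes\QQ$. If
$\rho_\QQ$ denotes its inverse, then there is a $2$-local comodule section
$\rho:\MU_\ast\tmf\to\MU_\ast\MString$ of $\sigma_\ast$ whose rationalization is
$\MU_\ast\otimes\rho_\QQ$.
\end{theorem}

The map $\MU_\ast\otimes\rho_\QQ$ automatically respects coactions, so the
content of Theorem \ref{main} is that it has no denominators and that it extends
over the torsion. In Section \ref{warmup}, we recall the splitting in mod $2$
homology and describe it on Margolis homology. We introduce $D$ in Section
\ref{D-def}. We show that $\rho_\QQ$ has no denominators in ordinary homology in
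Section \ref{homology}, and in K-theory in Section \ref{k-theory}. In Section
\ref{bordism}, a vanishing theorem for the Adams spectral sequence of
$\tmf_1(3)\wedge\MString$ shows that these three cases suffice.

Section \ref{apps} contains applications. One is the existence of string
manifolds with prescribed Witten genus and very few nonzero Pontryagin numbers.
Another concerns multiplicativity. The section $\rho$ is not a ring map, and this
cannot be repaired.

\begin{theorem}\label{no-ring}
There is no map of comodule algebras
$\MU_\ast\tmf\to\MU_\ast(\MString^\wedge_2)/\tors$.
\end{theorem}

Devalapurkar's proof of surjectivity uses an $\mathbf{E}_1$-ring $B$ mapping to
$\MString$. In \cite{dev-thom} he proposes to split $\sigma$ by exhibiting $\tmf$
as a Thom spectrum over $B$. Theorem \ref{no-ring} implies that no section of
$\sigma$ is $B$-linear (Corollary \ref{no-B}). A related non-multiplicativity
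theorem is due to McTague \cite{mctague}.

\begin{convention}
Spectra and abelian groups are localized at $2$, and homology has coefficients in
$\FF_2$ unless others are shown. The number of ones in the binary expansion of
$n$ is $\alpha(n)$. We identify the homology of $\MString$ with that of
$\BString$ by the Thom isomorphism. This identification commutes with the Milnor
primitives $Q_0,Q_1,Q_2$, because $\BString$ is $7$-connected.
\end{convention}

\section{Warmup: the splitting in mod $2$ homology}\label{warmup}

Put $C=\H^\ast\BString$ and
$$\cS=\{n\geq 1:\alpha(n-1)\geq 3\}=\{8,12,14,15,16,20,22,23,24,\dots\}.$$
We use the following calculations of Stong \cite{stong}; see also
\cite{bahri-mahowald} and \cite{singer}.

\begin{theorem}\label{stong}
The ring $C$ is polynomial on the Stiefel-Whitney classes $w_n$ with $n\in\cS$.
The Chern classes $c_n$ with $\alpha(n-1)\geq 2$, that is, with $2n\in\cS$, are
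algebraically independent in $\H^\ast\BUs$.
\end{theorem}

Realification $\BUs\to\BString$ sends $w_{2n}$ to $c_n$ and $w_{2n+1}$ to zero.
Hence the image of $C$ in $\H^\ast\BUs$ is
$\overline{C}=\FF_2[w_m:m\in\cS\text{ even}]$.

The Hopf algebra $\H_\ast\BO$ has one nonzero primitive in each positive degree,
and this primitive lies in $\H_\ast\BString$ when its degree is in $\cS$. Let
$G\subseteq\H_\ast\BString$ be the sub-Hopf algebra generated by the primitives
of degrees $8$, $12$, $14$, and $2^j-1$ for $j\geq4$. The next result is a form
of the theorem of \cite{bahri-mahowald}.

\begin{prop}\label{mod2}
The subspace $G\subseteq\H_\ast\MString$ is a Steenrod subcomodule, and $\sigma$
maps it isomorphically to $\H_\ast\tmf$.
\end{prop}
\begin{proof}
Let $\mu:\Omega^2S^3\to\BO$ be the double loop map extending the M\"obius bundle.
Its Thom spectrum is mapped to $\H\FF_2$ by an equivalence \cite{mahowald}, under
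which the standard primitive generator $x_j\in\H_{2^j-1}\Omega^2S^3$ goes to the
conjugate Milnor generator $\zeta_j$ \cite[Theorem III.2.2]{bmms}. So $\mu_\ast$
is injective, and $G=\mu_\ast\FF_2[x_1^8,x_2^4,x_3^2,x_4,\dots]$. This
corresponds to the subcomodule
$\FF_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\dots]$ of the dual Steenrod
algebra, which is $\H_\ast\tmf$ by \cite{mathew}.
\end{proof}

Write $\rho_2:\H_\ast\tmf\to\H_\ast\MString$ for the section with image $G$. We
need equations for $G$ on Margolis homology. Margolis homology calculations of
this kind go back to \cite{abp} and \cite{davis}.

Let $V$ be the module of indecomposables of $C$. By the Wu formula,
\begin{equation}\label{Q-on-V}
Q_iw_n=(n-1)\,w_{n+|Q_i|}\quad\text{in }V,
\end{equation}
where $w_m=0$ in $V$ for $m\notin\cS$. If $m\in\cS$ is odd and $i\leq 2$, then
$\alpha(m-2^{i+1})\geq\alpha(m)-1\geq3$. Therefore
\begin{equation}\label{onto}
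m-|Q_i|\in\cS\quad\text{for all odd }m\in\cS\text{ and }i\leq 2.
\end{equation}
For $i=0,1$, let $M_i=\H(C;Q_i)$, a bicommutative Hopf algebra. Let
$I_i\subseteq M_i$ be the ideal generated by the classes $w_m^2$ with $m\in\cS$
even. Let $\cS_i$ be the set of even $m\in\cS$ such that $m+|Q_i|\notin\cS$.

\begin{lemma}\label{margolis}
The algebra $M_i$ is generated by the classes $w_m^2$ with $m\in\cS$ even,
together with one class $y_m$ in each degree $m\in\cS_i$. The map
$M_i\to\H^\ast\BUs$ is injective. The ideal $I_i$ is a Hopf ideal, and contains
each $y_m^2$.
\end{lemma}
\begin{proof}
Filter $C$ by powers of its augmentation ideal. By \eqref{Q-on-V} and
\eqref{onto}, the associated graded complex is the tensor product of
$\FF_2[w_m:m\in\cS_i]$ with the complexes $\FF_2[w_m,Q_iw_m]$ for the other even
$m\in\cS$. Each of the latter has homology $\FF_2[w_m^2]$. The total homology is
even, so the spectral sequence collapses. It also injects into the associated
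graded of $\overline C$. This proves the first two claims. The classes $w_m^2$
generate the sub-Hopf algebra of all squares in $\overline C$, and the last claim
follows.
\end{proof}

Throughout the paper, $k$ ranges over the numbers $2^a+1$ with $a\geq2$. Put
$n_l(k)=(k+1)2^l-1$, so that $n_0=k$ and $n_{l+1}=2n_l+1$. Inspecting binary
expansions gives
\begin{align*}
\cS_0&=\{8\cdot2^l\}_{l\geq0}\sqcup\{12\cdot 2^l\}_{l\geq 0}\sqcup\cS_0',&
\cS_0'&=\{4k\cdot2^l\}_{k,\ l\geq0},\\
\cS_1&=\{8\cdot2^l\}_{l\geq0}\sqcup\{2^j-2\}_{j\geq4}\sqcup\cS_1',&
\cS_1'&=\{2n_l(k)\}_{k,\ l\geq1}.
\end{align*}
On the other hand, the formulas $Q_0\zeta_j=\zeta_{j-1}^2$ and
$Q_1\zeta_j=\zeta_{j-2}^4$ give
\begin{equation}\label{margolis-G}
\H(G;Q_0)\cong\FF_2[\zeta_1^8,\zeta_2^4],\qquad
\H(G;Q_1)\cong\FF_2[\zeta_1^8]\otimes\Lambda(\zeta_3^2,\zeta_4^2,\dots).
\end{equation}
By Proposition \ref{mod2}, restriction is a surjection of Hopf algebras
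$r_i:M_i\to\H(G;Q_i)^\vee$. By \eqref{margolis-G}, \emph{its target has no
nonzero primitives in the degrees $\cS_i'$}.

\begin{lemma}\label{criterion}
Suppose that for each $m\in\cS_i'$ we are given a class of degree $m$ in $\ker
r_i$ which is indecomposable in $M_i/I_i$. Then these classes and $I_i$ generate
$\ker r_i$.
\end{lemma}
\begin{proof}
Since $G$ is primitively generated, squares of positive degree vanish in its
dual, so $I_i\subseteq\ker r_i$. By Lemma \ref{margolis}, the quotient of $M_i$
by $I_i$ and the given classes is a quotient of the exterior algebra on
generators in the degrees $\cS_i\setminus\cS_i'$. By \eqref{margolis-G}, this
exterior algebra has the same Poincar\'e series as $\H(G;Q_i)$.
\end{proof}

\section{Defining $D$}\label{D-def}

\begin{construction}
We have $\H^\ast(\BString;\QQ)=\QQ[p_2,p_3,\dots]$. Let
$$D\subseteq\H_\ast(\BString;\QQ)\cong\pi_\ast\MString\otimes\QQ$$
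be the annihilator of the ideal $(p_4,p_5,\dots)$. Equivalently, $D$ consists of
the classes $x$ with $p_n\cap x=0$ for all $n\geq4$. It is closed under cap
products, and its dual is $\QQ[p_2,p_3]$.
\end{construction}

The difficulty is that the equations $p_n=0$ become dependent modulo $2$. For
instance, $p_5$ reduces to $w_{10}^2=0$. We shall supply the missing equations by
dividing suitable polynomials in Pontryagin classes by $2$ or by $v_1$. Such
divisibility can be tested on the map
$$\xi=(L_1-1)(L_2-1)(L_3-1):(\CP^\infty)^3\to\BUs\to\BString,$$
thanks to the following consequence of the work of Ando, Hopkins, and Strickland
on cubical structures \cite[Section 2]{ahs}.

\begin{theorem}\label{ahs}
The ring $\H_\ast(\BUs;\Z)$ is even and torsion-free, and is generated by the
image of $\H_\ast((\CP^\infty)^3;\Z)$. Consequently $\ku_\ast\BUs$ is free over
$\ku_\ast$, and is generated as an algebra by the image of
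$\ku_\ast((\CP^\infty)^3)$.
\end{theorem}

Consider an additive characteristic class whose value on a complex line bundle
with Euler class $z$ is $f(z)$. Its value on $\xi$ is the third difference
$$\delta f=\sum_{J\subseteq\{1,2,3\}}(-1)^{3-|J|}f\Big(\sum_{j\in J}z_j\Big).$$
If the inner sums are formed with a formal group law $F$, we write $\delta_Ff$.
Expanding $z^n$ as a product of $\alpha(n)$ Frobenius powers of $z$ shows that
\begin{equation}\label{delta}
\delta(z^n)\equiv0\pmod 2\quad\text{if and only if}\quad\alpha(n)\leq2.
\end{equation}

\section{Theorem \ref{main} in ordinary homology}\label{homology}

If $X$ has finite type and its $Q_0$-homology is even, then its Bockstein
spectral sequence collapses at $E_2$, and so
$(\H_\ast(X;\Z)/\tors)\otimes\FF_2=\H(\H_\ast X;Q_0)$. This applies to $\MString$
and $\tmf$. In this section we prove:

\begin{theorem}\label{main-Z}
The map $\sigma:D\to\pi_\ast\tmf\otimes\QQ$ is an isomorphism. Its inverse
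$\rho_\QQ$ carries $\H_\ast(\tmf;\Z)/\tors$ into $\H_\ast(\MString;\Z)/\tors$,
and agrees modulo $2$ with the map induced by $\rho_2$ on $Q_0$-homology.
\end{theorem}

Let $R=\H^\ast(\BString;\Z)/\tors$, so that $R/2=M_0$. Let $N_n\in R$ be the
$n$th Newton polynomial in the Pontryagin classes. It is primitive, and
$N_n(\xi)=\delta(z^{2n})$. For each $k=2^a+1\geq 5$, define rational classes
$g_l=g_l(k)$ of degree $4k\cdot2^l$ by
\begin{equation}\label{ghost}
\sum_{j=0}^l2^jg_j^{2^{l-j}}=\tfrac12N_{k2^l}\qquad(l\geq0).
\end{equation}
Thus $(g_0,g_1,\dots)$ is a Witt vector with primitive ghost components. Its
coproduct is therefore given by the Witt addition polynomials.

\begin{lemma}\label{g}
Each $g_l$ lies in $R$. Its reduction lies in $\ker r_0$, and is indecomposable
in $M_0/I_0$.
\end{lemma}
\begin{proof}
The map $R\to\H^\ast(\BUs;\Z)$ is injective modulo $2$ by Lemma \ref{margolis},
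so its cokernel is torsion-free. It is therefore enough to show that $g_l$ is
integral on $\BUs$. The Witt addition polynomials have integer coefficients, so
by Theorem \ref{ahs} it is enough to show that every $g_l(\xi)$ is integral.

The ghost components of $(g_l(\xi))$ are $b_l=\frac12\delta(z^{k2^{l+1}})$. They
are integral by \eqref{delta}. Let $\varphi$ be the Frobenius lift
$z_j\mapsto z_j^2$. If $u$ is a sum of some of the $z_j$, then
$u^2\equiv\varphi(u)$ modulo $2$, and hence
$u^{k2^{l+1}}\equiv\varphi(u)^{k2^l}$ modulo $2^{l+1}$. It follows that
$b_l\equiv\varphi(b_{l-1})$ modulo $2^l$ for $l\geq 1$. These congruences are
Dwork's criterion for a sequence to be the ghost vector of an integral Witt
vector \cite[Section 17.6]{hazewinkel}.

Next, if $r_0$ kills $g_0,\dots,g_{l-1}$, then $r_0(g_l)$ is a primitive whose
degree lies in $\cS_0'$. So $r_0(g_l)=0$ for all $l$.

The coefficient of $z_1^{2k-2}z_2z_3$ in $g_0(\xi)=b_0$ is the odd number
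$k(2k-1)$. Thus $g_0$ is a nonzero primitive of $M_0$. A decomposable primitive
is a square \cite[Proposition 4.21]{milnor-moore}, and $M_0$ vanishes in degree
$2k$, since it is concentrated in degrees divisible by $4$. So $g_0$ is
indecomposable in $M_0$. Since $2k\notin\cS$, the ideal $I_0$ has no generator in
degree $4k$, and $g_0$ remains indecomposable in $M_0/I_0$. Finally, the
Verschiebung of $M_0/I_0$ is a ring map which sends $g_l$ to $g_{l-1}$. Hence
every $g_l$ is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-Z}]
Let $\overline R$ be the image of $R$ in
$\H^\ast(\BString;\QQ)/(p_4,p_5,\dots)=\QQ[p_2,p_3]$. It is dual to the lattice
$D_\Z=D\cap(\H_\ast(\MString;\Z)/\tors)$.

The classes $p_2$ and $p_3$ lie in $2R$, because $w_4=w_6=0$. In $\overline R$,
the class $N_n$ is an integral polynomial in $p_2$ and $p_3$ whose monomials have
at least $n/3$ factors. Since $\lceil k2^l/3\rceil\geq l+2$, the right side of
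\eqref{ghost} lies in $2^{l+1}\overline R$. Suppose that $g_j\in2\overline R$ for
all $j<l$. Then the terms with $j<l$ on the left side also lie in
$2^{l+1}\overline R$, because $j+2^{l-j}\geq l+1$. By induction,
$g_l\in2\overline R$ for all $l$.

The surjection $M_0\to\overline R/2$ therefore kills every $g_l(k)$. It also
kills $I_0$, whose generators are reductions of classes $p_n$ with $n\geq4$. By
Lemmas \ref{criterion} and \ref{g}, it factors through a surjection
$\H(G;Q_0)^\vee\to\overline R/2$. Both sides have Poincar\'e series
$(1-t^8)^{-1}(1-t^{12})^{-1}$, so this is an isomorphism. Dually,
$D_\Z/2=\H(G;Q_0)$ as subspaces of $\H(\H_\ast\MString;Q_0)$. Proposition
\ref{mod2} and Nakayama's lemma now show that
$\sigma:D_\Z\to\H_\ast(\tmf;\Z)/\tors$ is an isomorphism, and that its inverse
has the stated reduction.
\end{proof}

\begin{remark}
Let $W$ be a string $8$-manifold with Witten genus $c_4$. Its normal Pontryagin
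number $p_2$ is $1440$. The Cayley plane has Witten genus zero and normal
Pontryagin number $p_4=-3$. Hence
$$\rho_\QQ(c_4)=[W],\qquad\rho_\QQ(c_4^2)=[W]^2+691200\,[\mathbf{O}P^2].$$
In particular, $\rho_\QQ$ is not multiplicative.
\end{remark}

\section{Theorem \ref{main} in K-theory}\label{k-theory}

For any spectrum $E$, the map $\rho_\QQ$ induces a map
$E_\ast\tmf\otimes\QQ\to E_\ast\MString\otimes\QQ$. Say that $\rho_\QQ$ is
\emph{$E$-integral} if this map carries the image of $E_\ast\tmf$ into the image
of $E_\ast\MString$. This section proves:

\begin{theorem}\label{main-K}
The map $\rho_\QQ$ is $\KU$-integral.
\end{theorem}

The argument is parallel to that of Section \ref{homology}, with the Bott class
$v$ playing the role of $2$.

\subsection{Pontryagin classes modulo $2$}

Let $X$ be $\BString_+$, $\MString$, or $\tmf$, and let $L(X)$ be the image of
$(\ku/2)_\ast X$ in $(\KU/2)_\ast X$. The $Q_1$-homology of $X$ is even, so the
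$v$-Bockstein spectral sequence collapses after its first differential. Thus
$L(X)$ is an even free $\FF_2[v]$-module, and $L(X)/v=\H(\H_\ast X;Q_1)$. In
particular $(\KU/2)_1X=0$, and so $\KU_0X$ is torsion-free.

Put $L=L(\BString_+)$, and identify it with $L(\MString)$ using the
Atiyah-Bott-Shapiro orientation. The map $\ku_\ast(\BUs)/2\to L$ is onto modulo
$v$ by Lemma \ref{margolis}, and hence is onto. So $L$ is a bicommutative Hopf
algebra over $\FF_2[v]$. Its graded dual $L^\vee$ is a commutative ring acting on
$L$ by cap product, and $L^\vee/v=M_1$. By Theorem \ref{ahs}, a primitive
$h\in L^\vee[v^{-1}]$ lies in $L^\vee$ as soon as the power series $h(\xi)$ has
coefficients in $\FF_2[v]$.

We need the connective K-theory Pontryagin classes $P_n\in\ku^{4n}(\BString)$.
Use the formal group law $F(x,y)=x+y+vxy$, and put
$u(z)=z\cdot[-1]_F(z)=-z^2/(1+vz)$. If a real bundle is a sum of oriented planes
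with Euler classes $z_j$, then its complexification has total Chern class
$\prod_j(1+u(z_j)(t^2-vt))$. So $c_{2n}$ is the $n$th elementary symmetric
function of the $u(z_j)$, plus $v$-multiples of higher ones. Inverting this
triangular system defines $P_n$ as a convergent series in the $c_{2m}$ with
$m\geq n$. It has the following properties.
\begin{itemize}
\item On a sum of oriented planes, $P_n$ is the $n$th elementary symmetric
function of the $u(z_j)$.
\item Modulo $(2,v)$, the class $P_n$ reduces to $w_{2n}^2$.
\item Each component of the Chern character of $P_n$ lies in the ideal
$(p_n,p_{n+1},\dots)$.
\end{itemize}

In this section, $N_n\in L^\vee$ denotes the $n$th Newton polynomial in the
$P_m$. It is primitive, and $N_n(\xi)=\delta_F(u^n)$. For each $k=2^a+1\geq5$,
write $n_l=n_l(k)$, and define $h_l=h_l(k)\in L^\vee[v^{-1}]$ by
\begin{equation}\label{h-def}
h_0=0,\qquad vh_{l+1}=h_l^2+N_{n_l}.
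\end{equation}
We are in characteristic $2$, so $h_l$ is primitive. Its degree is $2n_l$.

\begin{lemma}\label{h}
Each $h_l$ lies in $L^\vee$. For $l\geq1$, its reduction lies in $\ker r_1$, and
is indecomposable in $M_1/I_1$.
\end{lemma}
\begin{proof}
Modulo $(2,v^2)$, we have $F(x,y)^2\equiv x^2+y^2$, and $u^n\equiv
z^{2n}+vz^{2n+1}$ for odd $n$. Therefore
$$N_n(\xi)\equiv\delta(z^n)^2+v\,\delta(z^{2n+1})\pmod{v^2}\qquad(n\text{ odd}).$$
We claim that $h_l(\xi)$ has coefficients in $\FF_2[v]$ and is congruent to
$\delta(z^{n_l})$ modulo $v$. For $l=0$ this is \eqref{delta}, since
$\alpha(k)=2$. If the claim holds for $l$, then
$h_l(\xi)^2\equiv\delta(z^{n_l})^2$ modulo $v^2$, and \eqref{h-def} gives the
claim for $l+1$. Hence $h_l\in L^\vee$.

Let $l\geq1$. Then $\alpha(n_l)=l+2\geq3$, so $h_l$ reduces to a nonzero
primitive of $M_1$ by \eqref{delta}. Its degree lies in $\cS_1'$, so $r_1$ kills
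it. Its degree is also $2$ modulo $4$. Since $M_1$ is even, it is not a square,
and so it is indecomposable. It remains so in $M_1/I_1$, because the generators
of $I_1$ have degrees divisible by $4$.
\end{proof}

\subsection{Integrality}

\begin{proof}[Proof of Theorem \ref{main-K}]
Let $\cD\subseteq L$ consist of the classes $x$ with $P_n\cap x=0$ for all
$n\geq4$. This is an $L^\vee$-submodule, and $L/\cD$ has no $v$-torsion.

The classes $P_1$, $P_2$, and $P_3$ lie in $vL^\vee$, because $w_2=w_4=w_6=0$.
For $n\geq4$, each monomial of $N_n$ either contains some $P_m$ with $m\geq4$, or
has at least two factors among $P_1,P_2,P_3$. Hence $N_n\cD\subseteq v^2\cD$.
Induction using \eqref{h-def} gives $h_l\cD\subseteq v\cD$ for all $l$. So the
subspace $\cD/v\subseteq L/v$ is annihilated by $I_1$ and by every $h_l(k)$. By
Lemmas \ref{criterion} and \ref{h}, it is contained in $\H(G;Q_1)$. By
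Proposition \ref{mod2}, the map $\sigma:\cD\to L(\tmf)$ is injective modulo $v$.
It is therefore injective, and so is
\begin{equation}\label{inj}
\sigma:\cD[v^{-1}]\to(\KU/2)_\ast\tmf.
\end{equation}

Now let $D_K\subseteq\KU_0\MString$ consist of the classes which lie rationally
in $\KU_\ast\otimes D$. The quotient by $D_K$ is torsion-free, so $D_K/2$ injects
into $(\KU/2)_0\MString$. Rationally, the K-theoretic and ordinary Thom
isomorphisms differ by a cap product, which preserves $\KU_\ast\otimes D$. Thus
for $n\geq4$, cap product with $P_n$ kills $D_K$ rationally, and hence
integrally. It follows that $D_K/2\subseteq\cD[v^{-1}]$.

We have shown that $\sigma:D_K\to\KU_0\tmf$ is a map of torsion-free groups which
is injective modulo $2$, by \eqref{inj}. It is a rational isomorphism by Theorem
\ref{main-Z}. So it is an isomorphism, and its inverse is induced by $\rho_\QQ$.
\end{proof}

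\begin{corollary}\label{height-one}
If $E$ is an even Landweber exact ring spectrum in which $v_1$ is invertible
modulo $2$, then $\rho_\QQ$ is $E$-integral.
\end{corollary}
\begin{proof}
The multiplicative group is a faithfully flat cover of the stack of formal groups
of height at most $1$; compare \cite{hovey-strickland-comod}. So $E_\ast\KU$ is
flat over $\KU_\ast$ and faithfully flat over $E_\ast$, and
$$E_\ast\KU\otimes_{E_\ast}E_\ast X\cong(E\wedge\KU)_\ast X\cong
E_\ast\KU\otimes_{\KU_\ast}\KU_\ast X.$$
The map $E_\ast\tmf\to E_\ast\MString\otimes\QQ/\Z$ induced by $\rho_\QQ$
vanishes after this base change by Theorem \ref{main-K}. Hence it vanishes.
\end{proof}

\section{Theorem \ref{main} in complex bordism}\label{bordism}

We recall some facts from \cite{lawson-naumann} and \cite{mathew}. The spectrum
$\tmf_1(3)$ is an $\mathbf{E}_\infty$-$\tmf$-algebra and a form of
$\mathrm{BP}\langle2\rangle$, with homotopy $\Z_{(2)}[a_1,a_3]$. As a
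$\tmf$-module it is $\tmf\wedge DA_1$, where $DA_1$ is a complex with eight even
cells whose bottom cell gives the unit. Let $\cE_i$ be the exterior algebra on
$Q_i,\dots,Q_2$. The Adams $E_2$-page of $\tmf_1(3)\wedge X$ is
$\Ext_{\cE_0}(\FF_2,\H_\ast X)$. It is a module over $\FF_2[v_0,v_1,v_2]$, where
$v_0$ detects $2$ and $v_1$ detects $a_1$.

\subsection{The Adams spectral sequence for $\tmf_1(3)\wedge\MString$}

The following vanishing theorem is analogous to results of Culver \cite{culver}
on $\mathrm{BP}\langle2\rangle\wedge\mathrm{BP}\langle2\rangle$.

\begin{prop}\label{vanishing}
Let $i\in\{0,1,2\}$. Then $\Ext_{\cE_i}^{s,t}(\FF_2,\H_\ast\BString)=0$ whenever
$s>0$ and $t-s$ is odd.
\end{prop}
\begin{proof}
Give $\H_\ast\BString$ the filtration dual to the powers of the augmentation
ideal of $C$. It is finite in each degree, and its associated graded is the
divided power algebra $\Gamma(U)$ on $U=V^\vee$. It suffices to prove the
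vanishing for each $\Gamma^n(U)$. Since $U$ is the union of its submodules of
bounded degree, we may replace $U$ by one of these, and so assume it is
finite-dimensional. By \eqref{Q-on-V} and \eqref{onto}, each $Q_j$ kills
$U_{\mathrm{ev}}$, and sends the basis element of odd degree $m$ to the basis
element of degree $m-|Q_j|$.

The Ext groups are the homology of $\FF_2[v_i,\dots,v_2]\otimes\Gamma^n(U)$ under
$d=\sum v_jQ_j$, and $s$ is the polynomial degree in the $v_j$. Put
$T_b=\Gamma^b(U_{\mathrm{odd}})\otimes\Gamma^{n-b}(U_{\mathrm{ev}})$. Then $d$
lowers $b$ by one, and $t-s\equiv b$ modulo $2$. We show that the homology
vanishes when $s\geq1$ and $b\geq1$.

Consider the bounded complex of vector bundles
\begin{equation}\label{complex}
\cdots\to T_{b+1}\otimes\cO(s-1)\to T_b\otimes\cO(s)\to
T_{b-1}\otimes\cO(s+1)\to\cdots\to T_0\otimes\cO(s+b)
\end{equation}
on $\Proj\FF_2[v_i,\dots,v_2]$, a projective space of dimension at most $2$. At a
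geometric point $(\lambda_j)$, the map
$\sum\lambda_jQ_j:U_{\mathrm{odd}}\to U_{\mathrm{ev}}$ is injective, as one sees
by looking at terms of top degree. At this point $\Gamma(U)$ is therefore dual to
a tensor product of polynomial rings on even cycles and polynomial rings on pairs
$w,dw$ with $w$ even. As in Lemma \ref{margolis}, all its homology lies in $T_0$.
So \eqref{complex} is exact except at its last term.

Let $Z_c$ be the sheaf of cycles in the term involving $T_c$. The homology in
question is the cokernel of $\H^0(T_{b+1}\otimes\cO(s-1))\to\H^0(Z_b)$, which
embeds in $\H^1(Z_{b+1})$. Since $s\geq1$, we have $\H^1(\cO(s-2))=0$, and so
$\H^1(Z_{b+1})$ embeds in $\H^2(Z_{b+2})$. The last group is a quotient of
$\H^2(T_{b+3}\otimes\cO(s-3))$, which vanishes because $s-3\geq-2$.
\end{proof}

\begin{definition}
A connective spectrum $X$ of finite type is \emph{tame} if, in its Adams spectral
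sequence, $E_2^{s,t}=0$ for $s>0$ and $t-s$ odd, and $v_0$ acts injectively on
$E_2^{s,\ast}$ for $s>0$.
\end{definition}

This is a property of the Steenrod comodule $\H_\ast X$. It passes to comodule
retracts, and to finite type sums of even suspensions.

\begin{lemma}\label{tame}
Let $X$ be tame.
\begin{enumerate}
\item The Adams spectral sequence of $X$ collapses, and the $Q_0$-homology of $X$
is even.
\item An element of $\pi_\ast X$ of Adams filtration exactly $s\geq1$ has image
in $\H_\ast(X;\Z)/\tors$ divisible by $2^s$ and not by $2^{s+1}$.
\item The map $\pi_\ast X\to\H_\ast(X;\QQ)\oplus\H_\ast(X;\FF_2)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Classes in even stems have no possible targets. Classes in odd stems are killed
by $v_0$, whereas their possible targets are not. So there are no differentials.
By Adams' vanishing theorem \cite{adams}, the map $X\to\H\Z\wedge X$ is an
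isomorphism on $E_2$-pages after inverting $v_0$, and the result is
$\H(\H_\ast X;Q_0)[v_0^{\pm1}]$. This finishes (1). It also shows that
$E_2^{s,\ast}(X)\to E_2^{s,\ast}(\H\Z\wedge X)$ is injective for $s>0$, which
gives (2). Part (3) follows from (2).
\end{proof}

Let $Y=\MU\wedge\tmf_1(3)\wedge\MString$.

\begin{lemma}\label{Y-tame}
The spectrum $Y$ is tame, and $v_1$ acts injectively on
$E_2^{s,\ast}(Y)/v_0E_2^{s-1,\ast}(Y)$ for $s>0$.
\end{lemma}
\begin{proof}
As a $\tmf_1(3)$-module, $Y$ is a sum of even suspensions of
$\tmf_1(3)\wedge\MString$, so we may consider the latter. Abbreviate
$\Ext^{s,\ast}_{\cE_i}(\FF_2,\H_\ast\BString)$ to $\Ext_i^s$. For $i=0,1$ there
is an exact sequence
$$\Ext_i^{s-1}\xrightarrow{v_i}\Ext_i^s\to\Ext_{i+1}^s\xrightarrow{\partial}
\Ext_i^s\xrightarrow{v_i}\Ext_i^{s+1},$$
in which $\partial$ changes the parity of the stem. By Proposition
\ref{vanishing}, $\partial=0$ for $s>0$. So in positive filtration $v_0$ is
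injective on $\Ext_0$, and $v_1$ is injective on $\Ext_1$, which contains
$\Ext_0/v_0$.
\end{proof}

We can now recognize elements of $\pi_\ast Y$ from data of heights $0$, $1$, and
$\infty$. This is in the spirit of the Hattori-Stong theorem.

\begin{prop}\label{patch}
Let $x\in\pi_nY\otimes\QQ$, and let $\overline x\in\H_nY$ be primitive for the
Steenrod coaction. Suppose that:
\begin{enumerate}
\item[(a)] $x$ lies in $\H_n(Y;\Z)/\tors$, and reduces modulo $2$ to the class of
$\overline x$ in $Q_0$-homology;
\item[(b)] $a_1^ex$ lies in the image of $\pi_\ast Y$ for some $e\geq0$.
\end{enumerate}
Then some element of $\pi_nY$ has rationalization $x$ and Hurewicz image
$\overline x$.
\end{prop}
\begin{proof}
By Lemma \ref{tame}(1), $\overline x$ is a Hurewicz image. After subtracting a
preimage, we may assume that $\overline x=0$, and then $x$ is divisible by $2$ in
$\H_n(Y;\Z)/\tors$. Let $F^s\subseteq\pi_\ast Y$ be the Adams filtration. The
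group $F^1$ is torsion-free, so we regard it as a subgroup of
$\pi_\ast Y\otimes\QQ$. We must show that $x\in F^1$. Some $2^jx$ lies in $F^1$,
and the multiples of $x$ satisfy the same hypotheses as $x$. By induction on $j$,
we may assume that $2x\in F^1$.

We claim that $2x\in2F^1+F^s$ for every $s\geq2$. For $s=2$, this follows from
Lemma \ref{tame}(2), because $2x$ is divisible by $4$ in homology. Suppose that
$2x=2y+w$ with $y\in F^1$ and $w\in F^s$. By (b), the element $z=a_1^e(x-y)$ lies
in $F^1$ for large $e$, and $2z=a_1^ew$. Since $v_0$ is injective in positive
filtration, $z\in F^{s+e-1}$, and $v_1^e[w]=v_0[z]$ in $E_2^{s+e,\ast}$. By Lemma
\ref{Y-tame}, the class $[w]\in E_2^{s,\ast}$ is divisible by $v_0$. Thus
$w\in2F^{s-1}+F^{s+1}$, which proves the claim.

In degree $n$, the group $F^1$ has finite index in $\H_n(Y;\Z)/\tors$. By Lemma
\ref{tame}(2), it follows that $F^s\subseteq2F^1$ in that degree for large $s$.
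So $2x\in2F^1$, and $x\in F^1$.
\end{proof}

\subsection{Construction of the section}

\begin{lemma}\label{others}
The spectra $\MU\wedge\MString$, $\MU\wedge\MU\wedge\MString$, and
$\MU\wedge\tmf$ are tame. So is the cofiber $Z$ of the unit map
$\iota:\MU\wedge\MString\to Y$, and $\iota$ is injective on mod $2$ homology.
\end{lemma}
\begin{proof}
The unit of $\MU$ extends over the even complex $DA_1$. Together with $\rho_2$,
this gives a unital comodule map
$$\H_\ast\tmf_1(3)\cong\H_\ast DA_1\otimes\H_\ast\tmf\to\H_\ast(\MU\wedge\MString).$$
Using the multiplication of $\MU\wedge\MString$, we obtain a comodule retraction
of $\iota_\ast$. So $\H_\ast(\MU\wedge\MString)$ and $\H_\ast Z$ are retracts of
$\H_\ast Y$. The comodule $\H_\ast(\MU\wedge\tmf)$ is a further retract, and
$\MU\wedge\MU\wedge\MString$ is a sum of even suspensions of $\MU\wedge\MString$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{split}]
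The first sentence of Theorem \ref{main} is part of Theorem \ref{main-Z}. Let
$c\in\MU_n\tmf$, with rationalization $c_\QQ$ and mod $2$ Hurewicz image
$\overline c$. Put
$$x=(1\otimes\rho_\QQ)(c_\QQ)\in\MU_n\MString\otimes\QQ,\qquad
\overline x=(1\otimes\rho_2)(\overline c)\in\H_n(\MU\wedge\MString).$$
The class $\overline x$ is primitive, since $\rho_2$ is a comodule map. We apply
Proposition \ref{patch} to $\iota x$ and $\iota\overline x$. Condition (a) holds
by Theorem \ref{main-Z}, because $\H_\ast(\MU;\Z)$ is free. Condition (b) holds
by Corollary \ref{height-one} for $E=\MU\wedge\tmf_1(3)[a_1^{-1}]$.

We obtain an element of $\pi_nY$ whose image in $\pi_nZ$ vanishes in rational and
in mod $2$ homology. That image is zero by Lemmas \ref{others} and \ref{tame}(3).
So the element lifts to some $\rho(c)\in\MU_n\MString$. Since $\iota$ is
injective on rational and mod $2$ homology, $\rho(c)$ has rationalization $x$ and
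Hurewicz image $\overline x$. By Lemma \ref{tame}(3), these two properties
characterize it.

It remains to check that $\rho$ is $\MU_\ast$-linear, that
$\sigma_\ast\rho=\mathrm{id}$, and that $\rho$ commutes with the coactions. These
are equations in the homotopy of $\MU\wedge\MString$, of $\MU\wedge\tmf$, and of
$\MU\wedge\MU\wedge\MString$, respectively. All three spectra are tame, so the
equations may be checked in rational and mod $2$ homology. There they hold
because $\rho_\QQ$ and $\rho_2$ are sections of $\sigma$ and act on the last
smash factor, while the module structure and the coaction involve only the
factors of $\MU$.
\end{proof}

\section{Applications}\label{apps}

\subsection{The Adams-Novikov spectral sequence}

Tensoring $\rho$ with another comodule gives the following.

\begin{corollary}
Let $X$ be a spectrum such that $\MU_\ast X$ is flat over $\MU_\ast$. Then
$\MString\wedge X\to\tmf\wedge X$ induces a split surjection of Adams-Novikov
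$E_2$-pages. The splitting is natural in $X$, and is linear over the $E_2$-page
of the sphere.
\end{corollary}

On the $0$-line, Theorem \ref{main} has a geometric consequence.

\begin{corollary}\label{manifolds}
Let $f$ be an integral modular form. There are an odd integer $q$ and a closed
string manifold with Witten genus $8qf$ whose normal Pontryagin numbers involving
some $p_n$ with $n\geq4$ all vanish.
\end{corollary}
\begin{proof}
By \cite[Corollary 2.2]{hovey-ravenel}, $\MU\langle6\rangle\wedge DA_1$ is a sum
of suspensions of $\mathrm{BP}$. So $\MString\wedge DA_1$ is a retract of an
$\MU$-module. The same is true of $\MString\wedge DA_1^\vee$, because the dual
$DA_1^\vee$ is a retract of $DA_1^\vee\wedge DA_1\wedge DA_1^\vee$. The homotopy
of each of these two spectra is therefore the group of primitives in its
$\MU$-homology.

The comodule algebra $\MU_\ast\tmf_1(3)$ is free of rank $8$ over $\MU_\ast\tmf$.
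Its trace is a comodule map, since traces commute with base change. The composite
$$\MU_\ast DA_1\to\MU_\ast\tmf_1(3)\xrightarrow{\mathrm{tr}}\MU_\ast\tmf
\xrightarrow{\rho}\MU_\ast\MString$$
is thus induced by a map $t:DA_1\to\MString$ of degree $8$ on the bottom cell.

Integral modular forms are primitives in $\MU_\ast\tmf$ \cite{mathew}, so
$\rho(f)$ is primitive. Placing it on the bottom cell of $DA_1$ gives an element
of $\pi_\ast(\MString\wedge DA_1)$. Applying $t$ and multiplying, we obtain an
element of $\pi_\ast\MString_{(2)}$ whose rationalization is $8\rho_\QQ(f)\in D$.
An odd multiple of it is represented by a manifold.
\end{proof}

\begin{remark}
The factor $8$ cannot be lowered, since no odd multiple of $4\Delta$ comes from
$\pi_{24}\tmf$ \cite[Proposition 4.6]{hopkins-icm}.
\end{remark}

\subsection{Multiplicative sections}

\begin{proof}[Proof of Theorem \ref{no-ring}]
Let $E$ be the Morava E-theory of the supersingular elliptic curve over
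$\overline\FF_2$, and let $K$ be its residue field. Let $\GG$ be the automorphism
group of the formal group of this curve, and let $G_{24}\subseteq\GG$ be the
automorphism group of the curve itself. The reduction of $E_0\tmf$ modulo the
maximal ideal of $E_0$ is the ring of locally constant $\overline\FF_2$-valued
functions on $\GG/G_{24}$ \cite{behrens}.

By \cite{kitchloo-laures} and \cite{klw}, $K_\ast\BString$ is even, there is a
short exact sequence of Hopf algebras
$$K_0K(\Z,3)\to K_0\BString\to K_0\BSpin,$$
and $K_0\BSpin$ embeds in the polynomial ring $K_0\BU$. In particular,
$\Spec K_0\BSpin$ is connected. By \cite{ravenel-wilson}, $\Spec K_0K(\Z,3)$ is
the profinite group $\Z_2$. Hence the group of connected components of
$\Spec K_0\BString$ is $\Z_2$.

The Thom diagonal makes $\Spec K_0\MString$ a $\GG$-equivariant torsor under
$\Spec K_0\BString$. So $\GG$ acts on its set of components through the affine
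group $\Z_2\rtimes\Z_2^\times$. The second derived subgroup $\GG''$ therefore
fixes every idempotent of $K_0\MString$.

Suppose that a map as in the theorem exists. Since $K_\ast\MString$ is even, the
completed $E$-homology of $\MString$ is torsion-free and has reduction
$K_\ast\MString$ \cite[Proposition 8.4]{hovey-strickland}. Base change to $E$
thus produces a $\GG$-equivariant algebra map from the locally constant functions
on $\GG/G_{24}$ to $K_0\MString$. Its kernel is a proper invariant ideal, and so
is zero. Its source is spanned by idempotents, so $\GG''$ acts trivially on
$\GG/G_{24}$. Then $\GG''\subseteq G_{24}$, and $\GG$ is solvable. But $\GG$ is
open in the units of the quaternion division algebra over $\QQ_2$, whose Lie
algebra is not solvable. This is a contradiction.
\end{proof}

Let $B\to\MString$ be the map of $\mathbf{E}_1$-rings constructed in
\cite[Construction 3.1]{dev-surj}.

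\begin{corollary}\label{no-B}
No unital map $\tmf\to\MString^\wedge_2$ is multiplicative on rational homotopy
groups. In particular, no such map is a ring map or a $B$-module map, even up to
homotopy.
\end{corollary}
\begin{proof}
A map which is multiplicative on rational homotopy is multiplicative on
$\MU$-homology modulo torsion, contrary to Theorem \ref{no-ring}. A unital
$B$-module map is multiplicative on rational homotopy, because
$\pi_\ast B\otimes\QQ\to\pi_\ast\tmf\otimes\QQ$ is surjective
\cite[Section 3]{dev-surj}.
\end{proof}

\begin{remark}
Suppose that, as proposed in \cite{dev-thom}, the $B$-module $\tmf$ is
$2$-adically the Thom spectrum of a map $X\to\mathrm{BGL}_1(B)$. A nullhomotopy
of the composite $X\to\mathrm{BGL}_1(\MString^\wedge_2)$ would give a unital
$B$-module map $\tmf\to\MString^\wedge_2$. By Corollary \ref{no-B}, there is no
such nullhomotopy. Theorem \ref{main} suggests a sharper form of the splitting
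conjecture, namely that $\rho$ itself is induced by a map of spectra. This
remains open.
\end{remark}

\end{document}
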